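\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{(1)}
\setlist{nosep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
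\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lisse}{\mathrm{lisse}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Qlb}{\overline{\Q_\ell}}
\newcommand{\Qlib}{\overline{\Q_{\ell_i}}}

\begin{document}

\title{Compatible systems on a single compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Zheng proved that a finite compatible system of virtual lisse
$\ell$-adic sheaves on a scheme of finite type over the ring of integers of
a local field becomes compatible along the boundary once the scheme is cut
into strata. We show that a separated scheme need not be stratified: one
compactification of the scheme itself suffices. The system may be infinite
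if it consists of sheaves, or if the scheme is a normal variety over a
finite field. Counterexamples show that it cannot be infinite in general.
The proof rests on the fact that, on a suitable compactification, all
liftings of Frobenius along the boundary come from curves, up to wild
inertia. We also treat integrality and the decomposed part of the
fundamental group.
\end{abstract}

\section{Introduction}\label{s.intro}

Throughout, $\cO_K$ is an excellent Henselian discrete valuation ring with
fraction field $K$, uniformizer $\varpi$, and residue field $k=\F_q$ of
characteristic $p$, and $S=\Spec(\cO_K)$. We are given a field $Q$ and
embeddings $\iota_i\colon Q\to \Qlib$, with $\ell_i\ne p$, indexed by an
arbitrary set $I$. An element of $\prod_{i\in I}\Qlib$ is \emph{compatible}
if it has the form $(\iota_i(a))_{i\in I}$ with $a\in Q$. For a Noetherian
$S$-scheme $T$ and a geometric point $\bar a$, we write $\pi_1(T,\bar a)$
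for the profinite fundamental group of the connected component of $\bar a$.
The \emph{degree} is the map $\deg\colon \pi_1(T,\bar a)\to \pi_1(S,\bar
a)\simeq \hat\Z$, the geometric Frobenius of $k$ having degree $1$, and the
Weil group is $W(T,\bar a)=\deg^{-1}(\Z)$. Lisse $\Qlb$-sheaves are
identified with continuous representations of fundamental groups, and
$K_\lisse(T,\Qlb)$ is their Grothendieck group. For $X$ of finite type over
$S$, let $\lvert X\rvert$ be the set of closed points of the fibers $X_k$
and $X_K$. A system $(L_i)\in\prod_{i\in I}K_\lisse(X,\Qlib)$ is
\emph{compatible} if $(\tr(F,(L_i)_{\bar x}))_{i\in I}$ is compatible
whenever $x\in\lvert X\rvert$ and $F\in W(x,\bar x)$.

A \emph{compactification} of $X$ is a proper $S$-scheme $\bar X$ containing
$X$ as a dense open subscheme. An \emph{admissible blow-up} of $\bar X$ is
the blow-up of a closed subscheme disjoint from $X$. It is again a
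compactification. For $x\in \bar X$, we write $\bar X_{(x)}$ for the
Henselization at $x$ and put $X_{(x)}=X\times_{\bar X}\bar X_{(x)}$. The
following notion is due to Lu and Zheng \cite[Definition 1.1]{LZ}, who
state it for normal $\bar X$.

\begin{defn}\label{d.comp}
A system $(L_i)\in\prod_{i\in I}K_\lisse(X,\Qlib)$ is \emph{compatible on
$\bar X$} if $(\tr(F,(L_i)_{\bar a}))_{i\in I}$ is compatible for all $x\in
\lvert\bar X\rvert$, all geometric points $\bar a\to X_{(x)}$, and all $F\in
W(X_{(x)},\bar a)$.
\end{defn}

Deligne \cite[Th\'eor\`eme 9.8]{Del73} proved that a compatible system on a
smooth curve over $k$ is compatible on the smooth compactification. In
higher dimension the compactification cannot be prescribed, by an example
of T.~Saito reported in \cite[Section~1]{LZ}. The main theorem of Lu and
Zheng \cite[Theorem 1.2]{LZ} says that, if $I$ is \emph{finite}, then $X$
has a \emph{stratification} such that the restriction of the system to each
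stratum is compatible on some normal compactification of that stratum.
Their equivalent formulation \cite[Corollary 2.17]{LZ} uses a modification
that is allowed to change $X$. Even for smooth $X$, neither form provides a
compactification of $X$ itself, or applies to a system indexed by all primes
$\ell\neq p$. Our main result does both.

\begin{theorem}\label{t.main}
Let $X$ be separated of finite type over $S$, and let
$(L_i)\in\prod_{i\in I}K_\lisse(X,\Qlib)$ be compatible. Assume one of the
following.
\begin{enumerate}[(a)]
\item For all but finitely many $i$, $L_i$ is the class of a lisse sheaf.
\item $X$ is a normal scheme over $k$.
\end{enumerate}
Then every compactification of $X$ has an admissible blow-up on which
$(L_i)_{i\in I}$ is compatible. In particular, if $X$ is normal, then
$(L_i)_{i\in I}$ is compatible on some normal compactification of $X$.
\end{theorem}

Condition (a) holds for every finite system and for every system of lisse
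sheaves, and it places no restriction on the singularities of $X$. It is
natural to hope that the theorem holds with neither (a) nor (b). This is
false, and neither half of (b) can be dropped.

\begin{theorem}\label{t.counter}
Let $Q=\Q$, let $I=\{1,2,\dots\}$, and let $\ell_i\neq p$ be any primes.
\begin{enumerate}
\item On $X=\mathbb{P}^1_K-\{0,1,\infty\}$ there is a compatible system
    $(L_i)_{i\in I}$ such that, for every nonempty open $U\subseteq X$, the
    system $(L_i|_U)_{i\in I}$ is compatible on no compactification
    of~$U$.
\item On the surface $X=\Spec(k[t^{\pm1},y,y']/(yy'))$ there is a
    compatible system that is compatible on no compactification of $X$.
\end{enumerate}
\end{theorem}

Part (1) shows that even the stratified statement \cite[Theorem 1.2]{LZ}
fails for infinite systems of virtual sheaves, for every $K$.

We derive Theorem \ref{t.main} from a statement in which no coefficients
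appear. Let $Y\to X$ be a morphism. Consider all $S$-morphisms
$\Spec(M)\to Y$, where $M$ is the fraction field of a strictly Henselian
discrete valuation ring that is an $\cO_K$-algebra. Let $\pi_1^Y(X,\bar a)$
be the quotient of $\pi_1(X,\bar a)$ by the closed normal subgroup generated
by the images of the wild inertia groups of these fields $M$. The degree
factors through this quotient. A \emph{local point} of $X$ is an
$S$-morphism $\eta=\Spec(M)\to X$, where now $M$ is a finite extension of
$k$ or of $K$, or the fraction field of the Henselization of a smooth curve
over $k$ at a closed point. An element of $\pi_1^Y(X,\bar a)$ is a
\emph{Frobenius element} if it is the image of an element of
$W(\eta,\bar\eta)$, for some local point $\eta$ and some path from
$\bar\eta$ to $\bar a$.

\begin{theorem}\label{t.frob}
Let $X$ be separated of finite type over $S$, and let $Y\to X$ be proper
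and surjective. Every compactification of $X$ has an admissible blow-up
$\bar X$ such that, for all $x\in\lvert\bar X\rvert$ and all $\bar a\to
X_{(x)}$, the image $\Gamma$ of $\pi_1(X_{(x)},\bar a)$ in $\pi_1^Y(X,\bar
a)$ has the following properties.
\begin{enumerate}
\item Every element of $\Gamma$ whose degree is a nonzero integer is a
    Frobenius element.
\item The group $\Gamma\cap\ker(\deg)$ has an abelian open subgroup, each
    element $g$ of which is conjugate in $\pi_1^Y(X,\bar a)$ to $g^{q^m}$
    for some $m\ge1$.
\end{enumerate}
\end{theorem}

Part (1) concerns all elements of nonzero integral degree, and not only a
dense set of them. This matters because compatibility does not pass to
limits. Theorem \ref{t.frob} also removes the stratification from the
integrality and quasi-unipotence theorems of Lu and Zheng (Corollary
\ref{c.int}). It gives as well a valuative criterion for the decomposed part
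of the fundamental group (Corollary \ref{c.dec}), whose absence is noted in
\cite[Remark 4.16 (1)]{LZ}. We do not characterize the compactifications on
which a given system is compatible.

The main step is to glue compactifications of strata. If $Z\subseteq X$ is
closed, an explicit admissible blow-up makes the local monodromy groups of
$X$ along the closure of $Z$ equal to those of $Z$. This is a local analogue,
for fundamental groups, of the theorems of Huber \cite[Theorem 3.6]{Huber}
and K.~Ito \cite{Ito} on the cohomology of small tubular neighborhoods;
Ito's theorem is uniform in $\ell$. Local fundamental groups were studied by
descent from normal crossing pairs in \cite{BGO}. On a single stratum we use
Galois alterations as Lu and Zheng do. We replace their cohomological
argument by a form of Deligne's tangential base points
\cite[Section~15]{Del89} and the twisting method of Deligne and Lusztig
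\cite{DL}. Twisting and reduction to curves were applied to compatible
systems in \cite{Zind}. Tameness uniformly in $\ell$ appears, for
representations of geometric origin, in \cite{BGP}. For related results on
traces of inertia elements attached to valuations, see H.~Kato \cite{Kato}.

Section \ref{s.tube} contains the gluing argument. We prove Theorem
\ref{t.frob} in Section~\ref{s.frob}, Theorem \ref{t.main} in
Section~\ref{s.comp}, and Theorem \ref{t.counter} in
Section~\ref{s.counter}. The two corollaries are given in
Section~\ref{s.appl}.

\section{Tubular neighborhoods along the boundary}\label{s.tube}

The aim of this section is to reduce statements on local monodromy groups
to small open subschemes of integral subschemes of $X$ (Proposition
\ref{p.glue}). We begin by recalling the tools.

A separated $S$-scheme of finite type has a compactification, by Nagata's
theorem. A composite of admissible blow-ups is an admissible blow-up. Given
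two compactifications of $X$, the first has an admissible blow-up that
dominates the second \cite[Premi\`ere partie, 5.1.4, 5.7.12]{RG}.

If a finite group $H$ acts on a regular scheme, an $H$-stable strict normal
crossing divisor is \emph{$H$-strict} if distinct irreducible components in
the same orbit are disjoint. We write $\kappa(C)$ for the function field of
an integral scheme $C$. The following is de Jong's theorem \cite[Theorem
5.13, Corollary 5.15]{dJ}, as refined by Gabber (\cite[Section 4.4]{Vidal},
\cite[Lemme 3.8]{Zind}).

\begin{theorem}\label{t.dJ}
Let $C$ be an integral proper $S$-scheme with an action of a finite group
$G$ over $S$, and let $C_0\subsetneq C$ be a $G$-stable closed subset. There
exist a surjection of finite groups $H\to G$, a regular integral projective
$S$-scheme $\bar V$ with an action of $H$, and an equivariant alteration
$\bar V\to C$, such that $\kappa(\bar V)^H/\kappa(C)^G$ is purely
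inseparable and the inverse image of $C_0$ is contained in an $H$-strict
normal crossing divisor.
\end{theorem}

By a \emph{cover} we mean a finite \'etale morphism. A cover of $X$, or a
lisse sheaf on $X$, is \emph{$Y$-tame} if the action of each $\pi_1(X,\bar
a)$ on its fiber factors through $\pi_1^Y(X,\bar a)$. For $Y=X$ we say
\emph{tame}; compare \cite{KS}. The pullback of a $Y$-tame object by a
morphism that factors through $Y$ is tame.

\begin{remark}\label{r.Abh}
Let $R$ be a regular Henselian local ring with residue field $\kappa$, let
$t_1,\dots,t_d$ be part of a regular system of parameters, and put
$t=t_1\cdots t_d$. Let $\pi_1^t(R[1/t])$ be the group classifying covers of
$\Spec(R[1/t])$ that are tamely ramified at the primes $(t_j)$. Abhyankar's
lemma \cite[XIII 5.2, 5.3]{SGA1} gives an exact sequence
\begin{equation}\label{e.Abh}
1\to\Delta\to\pi_1^t(R[1/t])\to\Gal(\bar\kappa/\kappa)\to1,
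\qquad \Delta=\varprojlim_n\mu_n(\bar\kappa)^d,
\end{equation}
where $n$ runs through the integers invertible in $R$, and $\Delta$ acts in
the obvious way on the roots $t_j^{1/n}$. In particular, if $R$ is strictly
Henselian, each such cover is split by $R[t_1^{1/n},\dots,t_d^{1/n}]$ for
some $n$ invertible in $R$.

Now let $D$ be a strict normal crossing divisor in a regular proper
$S$-scheme $\bar V$. A cover or lisse sheaf on $\bar V-D$ that is tamely
ramified at the generic points of $D$ is tame. Indeed, by properness, each
$\Spec(M)\to\bar V-D$ in the definition of tameness extends to a local
morphism from the spectrum of the valuation ring of $M$ to a strict
Henselization of $\bar V$.
\end{remark}

We now construct the tubular neighborhoods. Let $\bar X$ be a
compactification of $X$ such that $\bar X-X$ is the zero locus of an
invertible ideal $\cB$. Let $Z\subseteq X$ be a reduced closed subscheme,
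$\bar Z\subseteq\bar X$ its reduced closure, and $\cJ$ the ideal of $\bar Z$.
For $N\ge1$, let $\bar X_N$ be the blow-up of $\cJ+\cB^N$. It is admissible.

On an affine open $\Spec(B)\subseteq\bar X$ where $\cB=(f)$ and $\cJ$
corresponds to $J$, one chart of $\bar X_N$ is $\Spec(B[J/f^N])$. The image
of $B[J/f^N]$ in $(B/J)[1/f]$ is $B/J$. This gives a section of $\bar
X_N\to\bar X$ over $\bar Z$, and identifies $\bar Z$ with the closure of $Z$
in $\bar X_N$. Moreover,
\begin{equation}\label{e.vanish}
\text{for $g\in J$, the function $g/f^N$ is regular and vanishes along
$\bar Z\subseteq\bar X_N$.}
\end{equation}
For $z\in\bar Z$ and an $X$-scheme $P$, we put $P_{(z)}=P\times_{\bar
X_N}(\bar X_N)_{(z)}$ and $P_Z=P\times_XZ$. Thus $X_{(z)}$ depends on $N$,
whereas $Z_{(z)}=Z\times_{\bar Z}\bar Z_{(z)}$ does not. We regard covers as
\'etale sheaves of sets, and omit pullbacks from the notation.

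\begin{prop}\label{p.tube}
Let $Y\to X$ be proper and surjective. There is an integer $N_0$ such that,
for all $N\ge N_0$, all $z\in\bar Z\subseteq\bar X_N$, and all $Y$-tame
covers $E$ of $X$, the restriction map $H^0(X_{(z)},E)\to H^0(Z_{(z)},E)$ is
bijective.
\end{prop}

The proof uses two lemmas. The first is a local computation.

\begin{lemma}\label{l.local}
Let $(R,\fm)$ be a regular strictly Henselian local ring, and let
$t_1,\dots,t_d,\allowbreak s_1,\dots,s_e$ be part of a regular system of
parameters, with $d\ge0$ and $e\ge1$. Put $t=\prod t_j$,
$\tau=\prod t_j^{m_j}$ and $\sigma=\prod s_j^{a_j}$, where all exponents
are positive. Let $R'$ be the Henselization of $R[u]/(\tau u-\sigma)$ at
$(\fm,u)$, so that $R'/uR'=R/\sigma R$. For every cover $E$ of
$\Spec(R[1/t])$ tamely ramified at the primes $(t_j)$, the map
\[\rho\colon H^0(R'[1/t],E)\to H^0((R/\sigma R)[1/t],E)\]
is bijective.
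\end{lemma}

\begin{proof}
We first show that $R'$ is a domain. The Henselization $\tilde R$ of $R[u]$
at $(\fm,u)$ is regular, hence factorial, so it suffices to see that $\tau
u-\sigma$ is irreducible in $\tilde R$. Suppose that $\tau u-\sigma=gh$ with
$g$ and $h$ nonunits. Modulo $u$, each of $g$ and $h$ is a nonunit of $R$
dividing $\sigma$. Hence $g,h\in(u,s_1,\dots,s_e)$. Then $u^2$ divides $\tau
u$ in $\tilde R/(s_1,\dots,s_e)$. This is impossible, because
$t_1,\dots,t_d,u$ is part of a regular system of parameters of that ring.

Thus $\Spec(R'[1/t])$ is connected. Since $(R/\sigma R)[1/t]\neq0$, the map
$\rho$ is injective.

By Remark \ref{r.Abh}, $E$ is split by the Galois cover given by $R_n[1/t]$,
where $R_n=R[t_1^{1/n},\dots,t_d^{1/n}]$ and $n$ is invertible in $R$. The
ring $R_n$ is regular local, and the elements $t_j^{1/n}$ and $s_j$ are part
of a regular system of parameters. So the schemes
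$\Spec((R_n/s_jR_n)[1/t])$ are integral and have a common point. Their union
$\Spec((R_n/\sigma R_n)[1/t])$ is therefore connected. It follows that
$H^0(R[1/t],E)\to H^0((R/\sigma R)[1/t],E)$ is bijective, both sides being
the $\mu_n^d$-invariants of the same finite set. This map factors through
$\rho$, so $\rho$ is surjective.
\end{proof}

\begin{lemma}\label{l.alt}
Let $P\to X$ be proper. There exist a proper surjection $V\to P$ and an
integer $N_0$ such that, for all $N\ge N_0$, all $z\in\bar Z\subseteq\bar
X_N$, and all tame covers $E$ of $V$, the map $H^0(V_{(z)},E)\to
H^0((V_Z)_{(z)},E)$ is bijective.
\end{lemma}

\begin{proof}
We treat the irreducible components of $P$ separately, so we may assume $P$
integral. If $P$ maps into $Z$, we take $V=P$. Otherwise, extend $P\to X$ to
a proper morphism $\bar P\to\bar X$ with $\bar P$ integral. Blow up
$\cJ\cO_{\bar P}$ and apply Theorem \ref{t.dJ} with $G=\{1\}$. We obtain an
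alteration $\bar V\to\bar P$ with $\bar V$ regular, such that $\cJ\cO_{\bar
V}$ and $\cB\cO_{\bar V}$ are invertible and the zero locus of their product
is a strict normal crossing divisor. Let $V=\bar V\times_{\bar X}X$. Choose
$N_0\ge 1$ larger than all multiplicities of the divisor defined by
$\cJ\cO_{\bar V}$.

For $N\ge N_0$, let $\bar V_N$ be the blow-up of $(\cJ+\cB^N)\cO_{\bar V}$.
It is proper over $\bar X_N$. Let $\alpha\colon V\to\bar V_N$ and
$\beta\colon V_Z\to\bar V_N$ be the immersions. By proper base change for
sheaves of sets over the Henselian local scheme $(\bar X_N)_{(z)}$
\cite[XII 5.5]{SGA4}, the map in the lemma is obtained from
\begin{equation}\label{e.sheaves}
\alpha_*E\to\beta_*(E|_{V_Z})
\end{equation}
by taking sections on the fiber of $\bar V_N$ above $z$. So it suffices to
prove that \eqref{e.sheaves} is bijective on the stalk at each geometric
point $\bar v$ of this fiber.

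Let $R$ be the strictly Henselian local ring of $\bar V$ at the image of
$\bar v$. There is a part $t_1,\dots,t_d,s_1,\dots,s_e$ of a regular system
of parameters such that
\[\cB R=\Bigl(\prod t_j^{c_j}\Bigr),\qquad
\cJ R=\Bigl(\sigma\prod t_j^{b_j}\Bigr),\qquad \sigma=\prod s_j^{a_j},\]
with $a_j,c_j\ge1$ and $0\le b_j<N$. Put $\tau=\prod t_j^{Nc_j-b_j}$. Over
$R$, the scheme $\bar V_N$ is the blow-up of $(\sigma,\tau)$. By
\eqref{e.vanish}, the function $u=\sigma/\tau$ is regular and vanishes at
$\bar v$. In particular $\sigma=\tau u$ is not a unit, so $e\ge1$. As
$\sigma$ and $\tau$ are coprime, $\bar v$ is the point $(\fm,u)$ of the chart
$R[\sigma/\tau]=R[u]/(\tau u-\sigma)$. On this chart, $V$ is the locus where
$t$ is invertible, and $V_Z\subseteq V$ is defined by $u=0$. The stalk of
\eqref{e.sheaves} is therefore the bijection $\rho$ of Lemma \ref{l.local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.tube}]
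Apply Lemma \ref{l.alt} to $Y$, obtaining $V\to Y$, and then to
$V\times_XV$, obtaining $V'\to V\times_XV$. Let $N_0$ work for both. The
pullbacks of $E$ to $V$ and $V'$ are tame. Sections of an \'etale sheaf
descend along proper surjections \cite[VIII 9.1]{SGA4}. Hence
$H^0(X_{(z)},E)$ and $H^0(Z_{(z)},E)$ are the equalizers of
\[H^0(V_{(z)},E)\rightrightarrows H^0(V'_{(z)},E)
\quad\text{and}\quad
H^0((V_Z)_{(z)},E)\rightrightarrows H^0((V'_Z)_{(z)},E),\]
respectively. By Lemma \ref{l.alt}, restriction identifies the two diagrams.
\end{proof}

\begin{cor}\label{c.tube}
For $N\ge N_0$ and $z\in\bar Z\subseteq\bar X_N$, every connected component
of $X_{(z)}$ meets $Z_{(z)}$. For every geometric point $\bar a\to Z_{(z)}$,
the groups $\pi_1(Z_{(z)},\bar a)$ and $\pi_1(X_{(z)},\bar a)$ have the same
image in $\pi_1^Y(X,\bar a)$.
\end{cor}

\begin{proof}
The first assertion follows by taking $E=X\amalg X$. Let $\Pi'$ be an open
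subgroup of $\Pi=\pi_1^Y(X,\bar a)$ containing the image of
$\pi_1(Z_{(z)},\bar a)$. Let $E$ be the disjoint union of $X$ and the
connected cover with fiber $\Pi/\Pi'$. The identity coset defines a section
of $E$ on the component of $\bar a$ in $Z_{(z)}$. Extend it to the other
components by using the sheet $X$. By Proposition \ref{p.tube}, this section
extends to $X_{(z)}$, so $\Pi'$ contains the image of $\pi_1(X_{(z)},\bar
a)$. This suffices, because a closed subgroup of $\Pi$ is an intersection of
open subgroups.
\end{proof}

We can now glue. Fix $X$ separated of finite type over $S$ and a proper
surjection $Y\to X$. Let $\cP$ be a class of closed subgroups of the groups
$\pi_1^Y(X,\bar a)$, stable under transport along paths and under passage to
closed subgroups. Let $U\subseteq X$ be a subscheme and $\bar U$ a
compactification of $U$. A closed point $x\in\bar U$ is \emph{good} for
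$(U,\bar U)$ if, for every $\bar a\to U_{(x)}$, the image of
$\pi_1(U_{(x)},\bar a)$ in $\pi_1^Y(X,\bar a)$ belongs to $\cP$. It is enough
to test one $\bar a$ in each connected component. We call $\bar U$
\emph{good} if all its closed points are good. If $\bar U'$ dominates $\bar
U$, then each closed point of $\bar U'$ above a good point is good, by
functoriality of Henselization.

\begin{prop}\label{p.glue}
Assume that every integral subscheme of $X$ has a nonempty open subscheme
that admits a good compactification. Then every compactification of $X$ has
a good admissible blow-up.
\end{prop}

\begin{proof}
We start with an observation. Let $X'\subseteq X$ be a closed subscheme with
a compactification $\bar X'$, and let $Z\subseteq X'$ be a reduced closed
subscheme that admits a good compactification. Then, after an admissible
blow-up of $\bar X'$, the reduced closure $\bar Z$ is a good
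compactification of $Z$. Indeed, some admissible blow-up of $\bar Z$ is
good. Its center is a closed subscheme of $\bar X'$ disjoint from $X'$, and
we blow up $\bar X'$ along the same center.

Goodness is insensitive to nilpotents. By the observation, applied to
$X_{\mathrm{red}}\subseteq X$, it suffices to prove that every reduced closed
subscheme $X'\subseteq X$ admits a good compactification. We use Noetherian
induction, the empty case being trivial. By hypothesis, some dense open
$U\subseteq X'$, a disjoint union of integral schemes, admits a good
compactification. By induction, so does the reduced complement $Z=X'-U$.

Choose a compactification $\bar X'$ of $X'$ in which $\bar Z$ is a good
compactification of $Z$. After blowing up the boundary, we may apply
Corollary \ref{c.tube} to $Z\subseteq X'$ and $Y\times_XX'\to X'$. Replacing
$\bar X'$ by $\bar X'_N$ for large $N$, we may therefore assume that every
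closed point of $\bar Z$ is good for $(X',\bar X')$.

Now $\bar X'$ is also a compactification of $U$. So there is a coherent ideal
$\cK$ on $\bar X'$, with zero locus disjoint from $U$, whose blow-up $\bar U$
is a good compactification of $U$. Let $\cB$ be an ideal with zero locus
$\bar X'-X'$, and let $O=\bar X'-\bar Z$. Since $O\cap X'=U$, we have
$\cB^m|_O\subseteq\cK|_O$ for some $m\ge 1$. Let $\bar X''$ be the blow-up of
$\cK+\cB^m$. Its center is disjoint from $X'$, so it is a compactification of
$X'$.

The closed points of $\bar X''$ above $\bar Z$ are good, as they lie above
good points of $\bar X'$. Above $O$, the pair $(X',\bar X'')$ coincides with
the pair $(U,\bar U)$, so the other closed points are good too.
\end{proof}

\section{Frobenius elements along the boundary}\label{s.frob}

In this section we check the hypothesis of Proposition \ref{p.glue} for the
subgroups described in Theorem \ref{t.frob}. At a normal crossing point,
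every tame lifting of Frobenius is realized on a curve with a suitable
tangent direction.

\begin{lemma}\label{l.tangent}
In Remark \ref{r.Abh}, assume that $\kappa$ is finite and that $R$ is the
Henselization of a local ring of an $S$-scheme of finite type. Let
$F\in\pi_1^t(R[1/t])$ lift the geometric Frobenius of $\kappa$. Then there is
a local point $\eta\to\Spec(R[1/t])$ such that $F$ is conjugate to the image
of an element of $W(\eta,\bar\eta)$.
\end{lemma}

\begin{proof}
If $d=0$, we take the closed point. Assume $d\ge1$, and put $r=\#\kappa$. For
$g\in\Delta$ we have $gFg^{-1}=g^{1-1/r}F$. Hence all elements of
$\Delta^{r-1}F$ are conjugate to $F$, where $\Delta^{r-1}$ is the subgroup of
$(r-1)$-th powers. Let
\[\chi_j\colon\pi_1^t(R[1/t])\to\mu_{r-1}(R)\simeq\kappa^\times,\qquad
\chi_j(g)=g(t_j^{1/(r-1)})/t_j^{1/(r-1)},\]
be the Kummer character of $t_j$. The common kernel of $\chi_1,\dots,\chi_d$
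on $\Delta$ is $\Delta^{r-1}$. So two liftings of the geometric Frobenius are
conjugate as soon as all the $\chi_j$ agree on them.

Put $c_j=\chi_j(F)/\chi_1(F)\in\mu_{r-1}(R)$. Complete $t_1,\dots,t_d$ to a
regular system of parameters $t_1,\dots,t_n$, and let
\[\cO_M=R/(t_1-c_2t_2,\dots,t_1-c_dt_d,\ t_{d+1},\dots,t_n).\]
This is a Henselian discrete valuation ring with residue field $\kappa$, and
each of $t_1,\dots,t_d$ is a uniformizer. It is the Henselization of a local
ring of an $S$-scheme of finite type. Hence it is finite over $\cO_K$ if
$\varpi\neq0$ in $\cO_M$, and it comes from a smooth curve over $k$
otherwise. Its generic point $\eta$ is thus a local point of $\Spec(R[1/t])$.

Let $F'\in W(\eta,\bar\eta)$ lift the geometric Frobenius of $\kappa$. Since
$t_1$ is a uniformizer, we can multiply $F'$ by an element of inertia so that
$\chi_1(F')=\chi_1(F)$. If $\gamma^{r-1}=c_j$, the arithmetic Frobenius sends
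$\gamma$ to $\gamma^r=c_j\gamma$, so $F'(\gamma)=c_j^{-1}\gamma$. As
$t_j=c_j^{-1}t_1$ in $\cO_M$, we get $\chi_j(F')=c_j\chi_1(F')=\chi_j(F)$ for
all $j\le d$.
\end{proof}

Fix $Y\to X$ as in Theorem \ref{t.frob}. Let $\cP$ be the class of closed
subgroups $\Gamma$ satisfying (1) and (2) of that theorem. It is stable under
transport along paths and under passage to closed subgroups.

\begin{prop}\label{p.generic}
Every integral subscheme $Z\subseteq X$ has a nonempty open subscheme that
admits a good compactification for this class $\cP$.
\end{prop}

\begin{proof}
Choose a finite normal extension $M$ of $\kappa(Z)$ such that $\Spec(M)\to X$
lifts to $Y$, and put $G=\Aut(M/\kappa(Z))$. Let $C$ be the normalization in
$M$ of an integral compactification of $Z$. Choose a $G$-stable closed subset
$C_0\subsetneq C$ such that $C-C_0$ maps to $Z$ and $C-C_0\to X$ lifts to
$Y$. Theorem \ref{t.dJ} gives $\bar V$, $H$, and an $H$-strict normal
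crossing divisor $D$. Put $V=\bar V-D$. The morphism $V\to Z$ is
$H$-invariant, and $V\to X$ factors through $Y$. We replace $H$ by its image
in $\Aut(\bar V)$.

The extension $\kappa(\bar V/H)/\kappa(Z)$ is purely inseparable. So there
are a nonempty normal open $U\subseteq Z$ and an open $U'\subseteq V/H$ such
that $U'\to U$ is a finite universal homeomorphism. By \cite[Lemma 2.14]{LZ},
this morphism extends to a universal homeomorphism from the normal
compactification $\bar V/H$ of $U'$ to some normal compactification $\bar U$
of $U$. We claim that $\bar U$ is good. By topological invariance of the
\'etale site, it suffices to show that for each closed point $x\in\bar V/H$,
the image $\Gamma$ of $\pi_1(U'_{(x)},\bar a)$ in $\pi_1^Y(X,\bar a)$ belongs
to $\cP$.

Let $v\in\bar V$ be a point above $x$, with stabilizer $H_v$. Let $R$ and
$R_0$ be the Henselian local rings at $v$ and $x$, so that $R_0=R^{H_v}$. Let
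$\Omega$ be a separable closure of $\Frac(R)$, and take $\bar
a=\Spec(\Omega)$. Since $R_0$ is a normal domain, $U'_{(x)}$ is connected and
$\Gamma$ is the image of $\Sigma=\Gal(\Omega/\Frac(R_0))$. Let
$t_1,\dots,t_d\in R$ define the components of $D$ through $v$, and let $t$ be
their product. As $D$ is $H$-strict, each ideal $t_jR$ is stable under
$\Sigma$.

Since $V\to X$ factors through $Y$, the map $\Gal(\Omega/\Frac(R))\to\Gamma$
factors through $\pi_1^t(R[1/t])$. The group $\Gal(\Omega/\Frac(R))$ is open
in $\Sigma$. Hence the image of the group $\Delta$ of \eqref{e.Abh} is an
abelian open subgroup of $\Gamma\cap\ker(\deg)$. A lifting of the arithmetic
Frobenius at $v$ conjugates $g\in\Delta$ to $g^{q^m}$, where $q^m$ is the
cardinality of the residue field. This proves (2).

For (1), let $F\in\Sigma$ have degree $n\in\Z-\{0\}$. Replacing $F$ by its
inverse, we may assume $n>0$. Choose $e\ge1$ such that $F^e$ acts trivially
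on $R$. The residue field of $R$ is then contained in $\F_{q^{ne}}$. So
$R_1=R[\mu_{q^{ne}-1}]\subseteq\Omega$ is a finite \'etale local $R$-algebra
with residue field $\F_{q^{ne}}$. It is stable under $F$, and $F^e$ acts
trivially on it. On the residue field, $F$ acts by $\zeta\mapsto
\zeta^{q^{-n}}$, which has order exactly $e$. Hence $R_1$ is a Galois \'etale
extension of its ring of invariants $R'=R_1^F$ \cite[V 2.3, 2.4]{SGA1}.

The ring $R'$ is thus regular and local, with residue field $\F_{q^n}$. It is
finite over $R_0$, so it is the Henselization of a local ring of an
$S$-scheme of finite type. The ideals $t_jR_1$ descend to invertible ideals of
$R'$. Their generators $t'_1,\dots,t'_d$ are part of a regular system of
parameters. With $t'=\prod t'_j$, we have morphisms
\[\Spec(R'[1/t'])\to V/H\to X.\]
The pullback of a $Y$-tame cover of $X$ is tamely ramified at the primes
$(t'_j)$, since this can be checked on $R_1$. We obtain a homomorphism
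$\pi_1^t(R'[1/t'])\to\pi_1^Y(X,\bar a)$. Finally, $F$ belongs to
$\Gal(\Omega/\Frac(R'))$ and lifts the geometric Frobenius of $\F_{q^n}$. By
Lemma \ref{l.tangent}, its image is a Frobenius element.
\end{proof}

\begin{remark}\label{r.closed}
Let $\bar X$ be a compactification of $X$.
\begin{enumerate}
\item The closure of a point $x\in\lvert\bar X\rvert$ is finite over $S$,
    hence Henselian local. If $y$ is its closed point, then $x$ lifts to
    $\bar X_{(y)}$, and we get an $X$-morphism $X_{(x)}\to X_{(y)}$ (cf.\
    \cite[Remark 2.8]{LZ}). So in Definition \ref{d.comp} and Theorem
    \ref{t.frob} it suffices to consider closed points.
\item For $x$ closed, the degree map on $\pi_1(X_{(x)},\bar a)$ has open
    image, because the base change of $X_{(x)}$ to the strict Henselization
    of $S$ is Noetherian. Hence the elements of nonzero integral degree are
    dense in $\pi_1(X_{(x)},\bar a)$.
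\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.frob}]
Combine Propositions \ref{p.glue} and \ref{p.generic} with Remark
\ref{r.closed} (1).
\end{proof}

\section{Uniform tameness and compatibility}\label{s.comp}

To apply Theorem \ref{t.frob}, we need one $Y$ that makes all members of the
system tame. We use the valuative criterion of Lu and Zheng \cite[Corollary
1.3]{LZ}, in the following form.

\begin{theorem}[Lu--Zheng]\label{t.val}
Let $(L_i)_{i\in I}$ be a compatible system on a scheme $X$ of finite type
over $S$. Let $\cO_M$ be a Henselian valuation ring that is an
$\cO_K$-algebra, let $\eta$ be its generic point, and let $\eta\to X$ be an
$S$-morphism. The family $(\tr(F,(L_i)_{\bar\eta}))_{i\in I}$ is compatible
in the following cases.
\begin{enumerate}
\item The residue field of $\cO_M$ is finite and $F\in W(\eta,\bar\eta)$.
\item $\cO_M$ is strictly Henselian and $F\in\pi_1(\eta,\bar\eta)$.
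\end{enumerate}
\end{theorem}

\begin{lemma}\label{l.tame}
Let $\cF$ be a lisse $\Qlb$-sheaf on a scheme $X$ of finite type over $S$,
with $\ell\neq p$.
\begin{enumerate}
\item There is a surjective cover $Y\to X$ such that $\cF$ is $Y$-tame.
\item If $\cF$ is $Y$-tame, then so is every lisse sheaf $\cF'$ forming a
    compatible pair with~$\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ trivialize the reduction of a lattice in $\cF$. The monodromy
groups of $\cF|_Y$ are pro-$\ell$, whereas the wild inertia groups in question
are pro-$p$.

(2) Let $P$ be one of the wild inertia groups in the definition of $\pi_1^Y$.
The character of $\cF$ is constant on $P$. By Theorem \ref{t.val} (2), so is
that of $\cF'$. As $P$ is pro-$p$, it acts on $\cF'$ through a finite group.
Therefore it acts trivially.
\end{proof}

For virtual sheaves, wild ramification can cancel in the traces. In case (b)
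of Theorem \ref{t.main}, and only there, we get around this by the existence
of companions, due to L.~Lafforgue \cite[VII.6, VII.7]{Laf}, Deligne
\cite{Del12} and Drinfeld \cite[Theorem 1.1]{Dr}. The statement is as
follows. Let $U$ be smooth and connected over $k$, and let $\cH$ be an
irreducible lisse $\Qlb$-sheaf on $U$ with determinant of finite order. For
every field isomorphism $\sigma\colon\Qlb\to\overline{\Q_{\ell'}}$, with
$\ell,\ell'\ne p$, there is a lisse $\overline{\Q_{\ell'}}$-sheaf
$\cH^\sigma$ on $U$ whose characteristic polynomials of Frobenius at closed
points are the images under $\sigma$ of those of $\cH$.

\begin{prop}\label{p.uniform}
Under the hypotheses of Theorem \ref{t.main}, there is a proper surjection
$Y\to X$ such that every $L_i$ has the form $[\cF_i]-[\cG_i]$, with $\cF_i$
and $\cG_i$ lisse and $Y$-tame.
\end{prop}

\begin{proof}
In case (a), write each $L_i$ that is not the class of a sheaf as a difference
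of two sheaves. By Lemma \ref{l.tame} (1), there is a cover $Y$ for which
these finitely many sheaves are $Y$-tame, together with one of the remaining
members if there is any. By Lemma \ref{l.tame} (2), all remaining members are
then $Y$-tame.

In case (b), we may assume $X$ connected and $I$ nonempty. Write
$L_i=[\cF_i]-[\cG_i]$, where $\cF_i$ and $\cG_i$ are semisimple and have no
common constituent. Let $U\subseteq X$ be a smooth dense open. As $X$ is
normal, $\pi_1(U)\to\pi_1(X)$ is surjective, so $\cF_i|_U$ and $\cG_i|_U$ have
the same two properties. Fix an index $0\in I$. By \cite[1.3.4]{WeilII}, we
can write
\[L_0=\sum_\alpha n_\alpha[\cH_\alpha\otimes b_\alpha^{\deg}],\]
where the sum is finite, $n_\alpha\in\Z$, each $\cH_\alpha$ is irreducible
with determinant of finite order, and each $b_\alpha$ is an $\ell_0$-adic
unit. Choose a connected surjective cover $Y_0\to X$ such that all
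$\cH_\alpha$ are $Y_0$-tame.

Let $i\in I$. The local traces of the system generate a countable subfield of
$Q$. So there is an isomorphism $\sigma\colon\overline{\Q_{\ell_0}}\to\Qlib$
with $\sigma\iota_0=\iota_i$ on this subfield. Let $\cH_\alpha^\sigma$ be a
companion of $\cH_\alpha|_U$. For a closed point $x\in U$ and $n\in\Z$, we
have
\[\tr(\Fr_x^n,(L_i)_{\bar x})=\sum_\alpha n_\alpha\,
\sigma(b_\alpha)^{n\deg(x)}\,\tr(\Fr_x^n,(\cH_\alpha^\sigma)_{\bar x}).\]
Eigenvalues of Frobenius on lisse $\Qlib$-sheaves are $\ell_i$-adic units. By
linear independence of the characters $n\mapsto\lambda^n$, the equality
remains true if we keep only those $\alpha$ for which $\sigma(b_\alpha)$ is a
unit. By Chebotarev's density theorem, $L_i|_U$ is the sum of the classes
$n_\alpha[\cH_\alpha^\sigma\otimes\sigma(b_\alpha)^{\deg}]$ over these
$\alpha$. Hence each constituent of $\cF_i|_U$ or $\cG_i|_U$ is a constituent
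of one of the sheaves $\cH_\alpha^\sigma\otimes\sigma(b_\alpha)^{\deg}$. By
Lemma \ref{l.tame} (2), applied to the pairs
$(\cH_\alpha|_U,\cH_\alpha^\sigma)$, the sheaves $\cF_i|_U$ and $\cG_i|_U$ are
therefore $(Y_0\times_XU)$-tame.

Compactify $Y_0$, blow up the boundary, and apply Theorem \ref{t.dJ}. This
gives an alteration $Y\to Y_0$, independent of $i$, such that $Y$ is the
complement of a strict normal crossing divisor $D$ in a regular proper
$k$-scheme. The generic point of $Y$ maps to $U$, so $\cF_i|_Y$ and $\cG_i|_Y$
are tamely ramified at the generic points of $D$. They are tame by Remark
\ref{r.Abh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take $Y$ from Proposition \ref{p.uniform} and $\bar X$ from Theorem
\ref{t.frob}. The character of each $L_i$ factors through $\pi_1^Y(X,\bar a)$.
Let $x\in\bar X$ be closed and let $F\in W(X_{(x)},\bar a)$. If
$\deg(F)\neq0$, then the image of $F$ is a Frobenius element, and its traces
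are compatible by Theorem \ref{t.val} (1).

For $\deg(F)=0$ we use a standard rationality argument (cf.\ \cite[Lemma
8.1]{Ill}). By Remark \ref{r.closed} (2), there is $\Phi\in W(X_{(x)},\bar a)$
of nonzero degree. Put $u_i(n)=\tr(F\Phi^n,(L_i)_{\bar a})$ for $n\in\Z$. For
$n\ge1$ we know that $u_i(n)=\iota_i(a_n)$, with $a_n\in Q$ independent of
$i$. Since $\Phi$ acts invertibly, the Cayley--Hamilton theorem gives, for
each $i$, a recurrence
\begin{equation}\label{e.rec}
u_i(n)=\sum_{j=1}^{r_i}c_{i,j}\,u_i(n+j)\qquad(n\in\Z)
\end{equation}
with coefficients in $\Qlib$. Fix an index $0\in I$. The linear equations
$a_n=\sum_{j=1}^{r_0}c_ja_{n+j}$, $n\ge1$, have a solution $(c_j)$ in
$\overline{\Q_{\ell_0}}$. Hence they have one in $Q$, which we fix. For any
$i$, the sequence $u_i(n)-\sum_j\iota_i(c_j)u_i(n+j)$ satisfies the recurrence
\eqref{e.rec} and vanishes for $n\ge1$. So it vanishes for $n=0$, that is,
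$u_i(0)=\iota_i(\sum_jc_ja_j)$.

By Remark \ref{r.closed} (1), the system is compatible on $\bar X$. It is then
compatible on every compactification dominating $\bar X$, in particular on the
normalization if $X$ is normal.
\end{proof}

\begin{remark}
The blow-up depends on the system only through $Y$. For a system of lisse
sheaves, it can thus be chosen in terms of the residual representation of any
one member. Taking $Y=X$, we obtain one compactification that serves all
compatible systems of tame lisse sheaves on $X$.
\end{remark}

\section{Infinite systems of virtual sheaves}\label{s.counter}

The examples of Theorem \ref{t.counter} come from covers of $X$ containing a
loop that lies above an arbitrarily small neighborhood of a boundary point. For
curves over $p$-adic fields, this is a simple instance of the phenomenon of
resolution of nonsingularities (\cite{Tam}, \cite{Lep}). The constructions
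below are direct.

For a cover $f\colon E\to T$ of constant degree $d$, put
$\delta(E)=d[\Qlb]-[f_*\Qlb]$. The trace of $g\in\pi_1(T)$ on $\delta(E)$ is
the number of points of the fiber moved by $g$. In each example we take $L_1=0$
and, for $n\ge2$,
\[L_n=\phi_{n*}\Lambda_n\in K_\lisse(X,\overline{\Q_{\ell_n}}).\]
Here $\phi_n\colon X_n\to X$ is a connected cover, and $\Lambda_n$ is a product
of classes $\delta(E)$ such that, at each point of $\lvert X_n\rvert$, one of
the covers $E$ splits completely. Then $L_n$ restricts to zero at each point of
$\lvert X\rvert$, so the system is compatible.

\begin{lemma}\label{l.obstruction}
Let $\bar U$ be a compactification of an open $U\subseteq X$, and let $x\in\bar
U$ be closed. Suppose that for some $n$ there is a connected Noetherian
$X_n$-scheme $T$ such that $T\to X$ factors through $U_{(x)}$, and some
$g\in\pi_1(T)$ has nonzero trace on $\Lambda_n$. Then $(L_i|_U)_{i\in I}$ is
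not compatible on $\bar U$.
\end{lemma}

\begin{proof}
The character of $\Lambda_n$ is nonnegative. By the formula for induced
characters, $g$ has positive trace on $L_n$. The character of $L_n$ on
$\pi_1(U_{(x)})$ is locally constant. By Remark \ref{r.closed} (2), it is
nonzero at some element of the Weil group, whereas $L_1=0$.
\end{proof}

\begin{remark}\label{r.scale}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$. Let $h$ be a
rational function in $r$ variables over $\Frac(\cO)$, regular at the origin,
with $h(0)\in\cO$. Write $h=h(0)+P/(1+P')$, where $P$ and $P'$ are polynomials
without constant term. For all large $m$, the polynomials $P(\pi^mw)$ and
$P'(\pi^mw)$ lie in $\pi\cO[w]$. Then $h(\pi^mw)\in h(0)+\pi R$ for every flat
local homomorphism $\cO\to R$ and every $w\in R^r$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.counter} (1)]
Let $z$ be the coordinate on $X$. We first describe small neighborhoods of
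$z=1$ in a compactification $\bar U$ of a nonempty open $U\subseteq X$. We may
assume $\bar U$ normal, so that $\bar U_K=\mathbb{P}^1_K$. Let $x\in\bar U_k$
be the specialization of $z=1$. Apply Remark \ref{r.scale}, with the variable
$z-1$, to generators of the $\cO_K$-algebra of an affine neighborhood of $x$.
We find $m$ with the following property.
\begin{itemize}
\item[$(*)$] If $R$ is a Henselian local domain dominating $\cO_K$, and
    $\zeta\in1+\varpi^mR$ is transcendental over $K$, then the morphism
    $\Spec(\Frac(R))\to X$ given by $z=\zeta$ factors through $U_{(x)}$.
\end{itemize}
We will take $\Lambda_n=\delta(E_1)\delta(E_2)$, for covers $E_1$, $E_2$ of
$X_n$ that do not depend on $\bar U$, and $T=\Spec(\Frac(R))$. A group is not
the union of two proper subgroups. So Lemma \ref{l.obstruction} applies as soon
as neither $E_1$ nor $E_2$ splits completely over $T$.

Suppose first that $K$ has characteristic $p$. Let $X_n=X$, and define
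\[E_1\colon u^p-u=\frac{z-1}{\varpi^{n+1}},\qquad
E_2\colon u^p-u=\frac{\varpi^{n+2}}{z-1}.\]
The product of the right-hand sides is $\varpi$. So at each closed point one of
them has absolute value less than $1$, and the corresponding cover splits by
Hensel's lemma. Given $\bar U$, choose $n\ge\max(m,2)$. Let $R$ be the
Henselization of $\cO_K[w]$ at $(\varpi,w)$, and put $\zeta=1+\varpi^nw$. The
right-hand sides become $w/\varpi$ and $\varpi^2/w$. They have simple poles at
the primes $(\varpi)$ and $(w)$ of $R$, respectively. Thus neither cover splits
over $T$.

Suppose now that $K$ has characteristic $0$. Choose a prime $r\neq p$, and let
$K'=K(\mu_{rp^3})$. For primitive roots of unity $\zeta_{p^j}$, put
$b=\zeta_p-1$, $a=\zeta_{p^2}-1$ and $c=\zeta_{p^3}-1$. Then $0<\lvert
b\rvert<\lvert a\rvert<\lvert c\rvert<1$. Let
$X_n=\mathbb{G}_{m,K'}-\mu_{p^n}$, with coordinate $y$, and let $\phi_n$ be
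given by $z=y^{p^n}$. As $n\ge 2$, the equations
\[E_1\colon u^r=1-\frac{y-1}{a},\qquad E_2\colon u^r=1-\frac{b}{y-1}\]
define covers of $X_n$. The product of the two fractions is $b/a$. So at each
closed point one of them has absolute value less than $1$, and the
corresponding cover splits. Let $R$ be the Henselization of $\cO_{K'}[w]$ at
$(\fm_{K'},w)$, and define $T\to X_n$ by $y=1+cw$. Given $\bar U$, we have
$(1+cw)^{p^n}\in1+\varpi^mR$ for large $n$, so $(*)$ applies. The right-hand
sides have simple zeros at the primes $(w-a/c)$ and $(w-b/c)$ of $R$,
respectively. Again neither cover splits over $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.counter} (2)]
Let $X_n\to X$ be the cover $u^p-u=(y+y')/t^{n+1}$. It is the union of two
integral closed subschemes, defined by $y=0$ and by $y'=0$. They meet in $p$
disjoint copies of the curve $Z=\{y=y'=0\}\subseteq X$, indexed by $u\in\F_p$.
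Take the trivial double cover on each of the two subschemes. Glue them by
exchanging the sheets along the copy $u=0$, and by the identity along the other
copies. The resulting double cover $E$ of $X_n$ splits at every point. We put
$\Lambda_n=\delta(E)$.

Let $\bar X$ be a compactification of $X$, which we may assume reduced. Let
$x\in\bar X$ be the image of $t=0$ under the extension $\mathbb{A}^1_k\to\bar
X$ of $Z\to X$. Generators of the ring of an affine neighborhood of $x$ belong
to the local ring of $X$ at the generic point of $Z$. They are therefore
represented by rational functions of $y,y'$ over $k(t)$, regular at the origin,
with values at the origin in $k[t]_{(t)}$. Let $R$ be the Henselization of
$k[t,w,w']/(ww')$ at $(t,w,w')$. By Remark \ref{r.scale}, for large $n$ the
morphism $\Spec(R[1/t])\to X$ given by $y=t^nw$, $y'=t^nw'$ extends to a
morphism $\Spec(R)\to\bar X$ sending the closed point to $x$. Hence it factors
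through $X_{(x)}$.

Let $T=X_n\times_X\Spec(R[1/t])$, which has equation $u^p-u=(w+w')/t$. On each
of the two irreducible components of $\Spec(R)$, the right-hand side has a
simple pole along $t=0$. So $T$ is the union of two connected closed subschemes.
They meet in $p$ disjoint nonempty subschemes, indexed by $u\in\F_p$. A section
of $E$ over $T$ would be constant on each of the two pieces, and it cannot
respect the gluing both at $u=0$ and at $u=1$. Thus some $g\in\pi_1(T)$ moves
the fiber of $E$, and Lemma \ref{l.obstruction} applies.
\end{proof}

\section{Integrality and the decomposed part}\label{s.appl}

We end with two further consequences of Theorem \ref{t.frob}. Let $\ell\neq p$,
and let $A$ be a subring of $\Qlb$ that is integrally closed in $\Qlb$. A lisse
sheaf $\cF$ on $X$ is \emph{integral} if, for all $x\in\lvert X\rvert$, the
elements of $W(x,\bar x)$ of nonnegative degree act on $\cF_{\bar x}$ with
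eigenvalues in $A$. The next result is \cite[Theorems 3.3 and 3.9]{LZ} without
stratification.

\begin{cor}\label{c.int}
Let $\cF$ be a lisse $\Qlb$-sheaf on a scheme $X$ separated of finite type over
$S$. Every compactification of $X$ has an admissible blow-up $\bar X$ such that
the following hold for all $x\in\lvert\bar X\rvert$ and $\bar a\to X_{(x)}$.
\begin{enumerate}
\item Every element of $\pi_1(X_{(x)},\bar a)$ of degree $0$ acts
    quasi-unipotently on $\cF_{\bar a}$.
\item If $\cF$ is integral, then every element of $W(X_{(x)},\bar a)$ of
    nonnegative degree acts on $\cF_{\bar a}$ with eigenvalues in $A$.
\end{enumerate}
\end{cor}

By specialization, (1) covers the inertia groups at all geometric points of
$\bar X$.

\begin{proof}
Choose $Y$ by Lemma \ref{l.tame} (1) and $\bar X$ by Theorem \ref{t.frob}. If an
invertible matrix is conjugate to its $q^m$-th power, with $m\ge1$, then its
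eigenvalues are roots of unity. So Theorem \ref{t.frob} (2) gives (1). It also
gives (2) in degree $0$, since $A$ contains all roots of unity. In positive
degree, Theorem \ref{t.frob} (1) reduces (2) to the same assertion for the Weil
group of a local point. This is a case of \cite[Corollary 3.10]{LZ}.
\end{proof}

Now let $X$ be integral, normal, and separated of finite type over $S$. For a
normal compactification $\bar X$, let $D_{X,\bar X}\subseteq\pi_1(X,\bar a)$ be
the closure of the union of the images of the groups $\pi_1(X_{(x)})$, over all
$x\in\lvert\bar X\rvert$ and all paths. Lu and Zheng \cite[Definition 4.15]{LZ}
put $D^\naive_{X/S}=\bigcap_{\bar X}D_{X,\bar X}$. They then define the
decomposed part $D_{X/S}\subseteq D^\naive_{X/S}$ by a further intersection over
all stratifications of $X$. They prove that $D_{X/S}$ is the closure of the
union of the images of the groups $W(x,\bar x)$, $x\in\lvert X\rvert$
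\cite[Corollary 4.17]{LZ}.

Consider the $S$-morphisms $\eta\to X$, where $\eta$ is the generic point of a
Henselian valuation ring over $\cO_K$ whose closed point is quasi-finite over
$S$. Let $D^\val_{X/S}$ be the closure of the union of the images of the groups
$\pi_1(\eta,\bar\eta)$ in $\pi_1(X,\bar a)$, over all such morphisms and all
paths.

\begin{cor}\label{c.dec}
We have $D_{X/S}=D^\val_{X/S}=D^\naive_{X/S}$.
\end{cor}

\begin{proof}
Trivial valuations give $D_{X/S}\subseteq D^\val_{X/S}$, and the valuative
criterion of properness gives $D^\val_{X/S}\subseteq D^\naive_{X/S}$. Since
$D_{X/S}$ is closed, it remains to show that in each finite quotient $G$ of
$\pi_1(X,\bar a)$, the image of $D^\naive_{X/S}$ is contained in that of
$D_{X/S}$.

Let $Y\to X$ be the Galois cover with group $G$, so that $G$ is a quotient of
$\pi_1^Y(X,\bar a)$. Let $\bar X$ be the normalization of a compactification
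given by Theorem \ref{t.frob}, and let $g\in G$ lie in the image of $D_{X,\bar
X}$. By Remark \ref{r.closed}, $g$ is the image of an element of nonzero degree
in some $W(X_{(x)})$. Hence it comes from the Weil group of a local point $\eta$.
If the field of $\eta$ is finite over $k$ or $K$, then $\eta$ maps to a point of
$\lvert X\rvert$, and we are done. Otherwise $\eta\to X$ factors through a smooth
connected curve over $k$. By Chebotarev's density theorem, $g$ is then conjugate
to the Frobenius at a closed point of this curve, and that point maps to $\lvert
X\rvert$.
\end{proof}

\end{document}
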